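\documentclass[aps,pra,twocolumn,amsmath,amssymb,10pt]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact phase diagram of pairing tuned by a spin-selective barrier\\ in a one-dimensional Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground-state phase diagram of an attractive one-dimensional Fermi gas in a box, with a potential barrier acting on the minority component. Such a barrier was previously found numerically to switch a system of about a dozen atoms from Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) to conventional pairing. Starting from the Bethe-ansatz energy of the uniform gas, we solve the problem in the thermodynamic limit for every attraction strength, imbalance, barrier height and barrier width. There are exactly two critical widths. Below the first, no barrier of any height or piecewise constant shape removes the FFLO state. Between the two, raising the barrier drives the pair momentum continuously to zero and locks it there. Above the second, this plateau is followed by another FFLO phase with reversed polarization, whose pair momentum can be made arbitrarily large. We give exact equations for all the phase boundaries.
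\end{abstract}

\maketitle

\section{Introduction}

In an ultra-cold Fermi gas, the spin populations, the interactions and the trap can be controlled separately. This makes it a natural setting for the search for the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) state~\cite{FF,LO}. In contrast to the Bardeen-Cooper-Schrieffer (BCS) state, it is built from pairs whose net momentum is nonzero and is set by the mismatch of the two Fermi surfaces.

The FFLO state is especially stable in one dimension (1D), where the uniform gas is solvable by the Bethe ansatz~\cite{Gaudin,Yang,GuanRMP}. Its phase diagram~\cite{Orso,Hu,Guan07}, combined with the local density approximation (LDA), explains the shell structure observed in harmonic traps~\cite{Liao}. The oscillating pair correlations of the partially polarized phase have been obtained from bosonization and conformal field theory~\cite{KYang,LeeGuan,Cui}, and the pair momentum can be read off from noise correlations~\cite{Luscher,Pecak}.

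Dobrzyniecki, Orso, and Sowi\'nski~\cite{DOS} proposed to control this momentum at fixed populations, using a barrier felt by only one component. By exact diagonalization for up to about a dozen atoms, they showed that the barrier changes the pair momentum in the two side wells and can bring it to zero. They related this momentum to the imbalance in the wells, which was read from the computed densities. They also stressed that the thermodynamic limit is beyond their method. Related inhomogeneous systems have been treated in mean-field theory~\cite{Kashimura,Parajuli}, and a balanced lattice gas in a spin-dependent gradient has been studied by the density-matrix renormalization group and the LDA~\cite{DB}. To our knowledge, it has remained open whether the switching survives in a large system, for which parameters it occurs, and whether other phases appear.

Here we answer these questions for arbitrary attraction. We show that switching is possible if and only if the barrier covers at least a critical fraction of the box. This fraction always exceeds the value suggested by counting particles, and it tends to one at strong coupling. The BCS phase then occupies a finite plateau and requires no commensurability between the barrier width and the particle number. Beyond the plateau there is a second FFLO phase, in which the overall minority is the local majority. The derivation has two ingredients. We prove that the LDA is exact in the limit considered, and that pairs and unpaired fermions repel each other thermodynamically at every coupling.

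The paper has the following structure. Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:uniform} collects the properties of the uniform gas. In Sec.~\ref{sec:barrier} we derive the phase diagram as a function of the height, width and shape of the barrier. Section~\ref{sec:equal} treats equal populations, and we conclude in Sec.~\ref{sec:conclusion}. The two ingredients are proved in the Appendices.

\section{The model}
\label{sec:model}

We use the Hamiltonian of Ref.~\cite{DOS}. With $\hbar=m=1$ and $\sigma\in\{A,B\}$ it reads
\begin{align}
\hat{\cal H}={}&\sum_\sigma\int\!\dd x\,\hat\Psi_\sigma^\dagger(x)\Big[-\frac12\frac{\dd^2}{\dd x^2}+{\cal V}_\sigma(x)\Big]\hat\Psi_\sigma(x)\nonumber\\
&-c\int\!\dd x\,\hat n_A(x)\hat n_B(x),
\label{eq:H}
\end{align}
where $c=-g>0$ is the strength of the attraction. There are hard walls at $x=\pm L$. Between them ${\cal V}_B=0$, while ${\cal V}_A$ equals $V\ge0$ for $|x|\le D$ and vanishes in the two side wells. We take $L\to\infty$ at fixed $c$, $V$, and
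\begin{equation}
\nu_\sigma=\frac{N_\sigma}{2L},\qquad d=\frac DL\in(0,1).
\end{equation}
We assume $\nu_A>0$ and, except in Sec.~\ref{sec:equal}, $\Delta\nu=\nu_B-\nu_A>0$.

We characterize a region with densities $n_A,n_B$ by the signed mismatch of the Fermi momenta,
\begin{equation}
q=\pi(n_B-n_A).
\label{eq:q}
\end{equation}
In a uniform gas containing both components, the pair correlation function decays as a power law modulated by $\cos(qx)$~\cite{KYang,LeeGuan,GuanRMP}. Thus $|q|$ is the net pair momentum, with $q=0$ in the BCS phase and $q\neq0$ in the FFLO phase. Applied to a well, Eq.~\eqref{eq:q} is the relation $q_0=\pi\Delta N'/(L-D)$ of Ref.~\cite{DOS}, where $\Delta N'$ is the imbalance in that well. We take this interpretation of $q$ from the literature. Our task is to calculate $q$.

\section{Pairing in the uniform system}
\label{sec:uniform}

The other result that we take as input is the Bethe-ansatz ground-state energy per unit length, $e(n_A,n_B)$, of a long flat box~\cite{Gaudin,Yang,GuanRMP,Oelkers}. It is symmetric in its arguments. For $n_B\ge n_A$ it is expressed through the densities $n_p=n_A$ of pairs and $n_u=n_B-n_A$ of unpaired fermions, as follows.

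Consider the linear equations
\begin{subequations}\label{eq:BA}
\begin{align}
z_p&=f_p-K_2*z_p^<-K_1*z_u^<,\label{eq:BAp}\\
z_u&=f_u-K_1*z_p^<,\label{eq:BAu}
\end{align}
\end{subequations}
for two functions of a real variable $k$. The star denotes convolution, and
\begin{equation}
K_j(k)=\frac1{2\pi}\,\frac{jc}{k^2+j^2c^2/4}.
\end{equation}
The function $z_\alpha^<$ equals $z_\alpha$ for $|k|\le Q_\alpha$ and is zero elsewhere, and $z_\alpha^>=z_\alpha-z_\alpha^<$. Let $\rho$ be the solution for the source $f=(1/\pi,1/2\pi)$. Then $n_\alpha=\int\rho_\alpha^<\,\dd k$ fixes the Fermi points $Q_p,Q_u$, and
\begin{equation}
e=\int\!\dd k\,\Big[\Big(k^2-\frac{c^2}4\Big)\rho_p^<+\frac{k^2}2\rho_u^<\Big].
\label{eq:e}
\end{equation}

We write $\mu_\alpha(n_p,n_u)=\partial e/\partial n_\alpha$ for $\alpha=p,u$. Thus $\mu_p$ is the cost of adding a pair, and $\mu_u$ is the cost of adding a majority atom. On the balanced line $n_A=n_B=n$, the right and left derivatives of $e$ with respect to $n_B$ are, respectively,
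\begin{equation}
\mu_1(n)=\mu_u(n,0),\quad \mu_2(n)=\mu_p(n,0)-\mu_1(n).
\label{eq:mu12}
\end{equation}
Their difference $\Delta_s(n)=\mu_1(n)-\mu_2(n)$ is the spin gap~\cite{KO,Fuchs}.

In Appendix~\ref{app:signs} we derive the following properties for all $c>0$.
\begin{enumerate}
\item[(i)] The energy $e$ is strictly convex. The functions $\mu_p$ and $\mu_u$ are continuous for $n_p,n_u\ge0$.
\item[(ii)] The function $\mu_u$ increases strictly with \emph{both} arguments. In particular, $\mu_u(n_p,n_u)\ge\mu_u(0,n_u)=\pi^2n_u^2/2$.
\item[(iii)] The functions $\mu_1>\mu_2$ increase strictly and without bound, starting from $\mu_1(0)=0$ and $\mu_2(0)=-c^2/4$.
\item[(iv)] For $n>0$, $\mu_1(n)$ is smaller than both $\pi^2n^2/2$ and $8\pi^2n^3/(3c)$.
\end{enumerate}
Properties (i) and (iii) are familiar from the uniform phase diagram~\cite{Orso,Hu,Guan07}. The essential one is (ii), which says that pairs repel unpaired atoms. This repulsion is known from the strong-coupling expansion~\cite{Zhao}, but we need it at all couplings.

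\section{Effect of the barrier}
\label{sec:barrier}

Let us divide the box into finitely many intervals $r$, which occupy fractions $w_r$ of its length and carry constant potentials $V_r$ for component $A$. Appendix~\ref{app:limit} shows that, in any ground state, the mean densities of $A$ and $B$ in these intervals converge to the unique minimizer $(a_r,b_r)$ of
\begin{equation}
{\cal E}=\sum_rw_r\,[e(a_r,b_r)+V_ra_r]
\label{eq:LDA}
\end{equation}
under the constraints $\sum_rw_ra_r=\nu_A$ and $\sum_rw_rb_r=\nu_B$. Equivalently, there are common chemical potentials $\mu_A,\mu_B$ such that each $(a_r,b_r)$ minimizes $e(a,b)-(\mu_A-V_r)a-\mu_Bb$. In particular, intervals with equal potentials have equal densities.

For the rectangular barrier, we denote the densities in the wells by $(a,b)$ and those under the barrier by
\begin{equation}
\tilde a=\frac{\nu_A-(1-d)a}{d},\qquad \tilde b=\frac{\nu_B-(1-d)b}{d}.
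\label{eq:tilde}
\end{equation}
The barrier contains no $A$ atoms when $a$ reaches $a_{\max}=\nu_A/(1-d)$. The mismatches $q=\pi(b-a)$ and $\tilde q=\pi(\tilde b-\tilde a)$ obey
\begin{equation}
(1-d)\,q+d\,\tilde q=\pi\Delta\nu.
\label{eq:sum}
\end{equation}

\subsection{Raising the barrier}
\label{sec:height}

Our main result is the phase diagram in Table~\ref{tab}. It holds for every $c>0$ and every $\nu_B>\nu_A>0$. The critical widths $0<d_1<d_2<1$ are the unique solutions of
\begin{equation}
\mu_j\Big(\frac{\nu_A}{1-d_j}\Big)=\frac{\pi^2}{2}\Big(\frac{\Delta\nu}{d_j}\Big)^2,\qquad j=1,2.
\label{eq:dj}
\end{equation}
For $d\ge d_j$ the equation
\begin{equation}
\mu_j(a_j)=\mu_u(\tilde a_j,\Delta\nu/d),
\label{eq:aj}
\end{equation}
with $\tilde a_j$ given by Eq.~\eqref{eq:tilde}, has exactly one solution in $\nu_A<a_j\le a_{\max}$. It determines the critical height
\begin{equation}
V_j=\mu_p(a_j,0)-\mu_p(\tilde a_j,\Delta\nu/d),
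\label{eq:Vj}
\end{equation}
and $0<V_1<V_2<\infty$ whenever these heights exist. The momentum $q$ is continuous in $V$. While it is positive, it decreases strictly until the barrier is emptied of $A$ atoms.

\begin{table}[b]
\caption{Phases of the side wells. The entries $q>0$, $q=0$ and $q<0$ denote FFLO with excess $B$, BCS, and FFLO with excess $A$. The ranges include $V=\infty$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
Width & $q>0$ & $q=0$ & $q<0$\\ \hline
$d<d_1$ & all $V$ & never & never\\
$d_1\le d\le d_2$ & $V<V_1$ & $V\ge V_1$ & never\\
$d>d_2$ & $V<V_1$ & $V_1\le V\le V_2$ & $V>V_2$
\end{tabular}
\end{ruledtabular}
\end{table}

To derive these statements, we first fix $a\in[\nu_A,a_{\max}]$, so that $\tilde a\le a$, and minimize ${\cal E}$ over $b$. The energy is strictly convex in $b$, with slope
\begin{equation}
\frac{\partial{\cal E}}{\partial b}=(1-d)\Big[\frac{\partial e}{\partial n_B}(a,b)-\frac{\partial e}{\partial n_B}(\tilde a,\tilde b)\Big].
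\label{eq:slope}
\end{equation}
At $b=0$ the first derivative in the bracket is at most zero, because $e$ never exceeds the ideal-gas energy and equals it at $b=0$. The second is positive by (ii), so the slope is negative. At $b=a+\Delta\nu$ the bracket is $\mu_u(a,\Delta\nu)-\mu_u(\tilde a,\Delta\nu)\ge0$. Hence
\begin{equation}
0<b\le a+\Delta\nu .
\label{eq:brange}
\end{equation}
The wells therefore always contain both components, and $q\le\pi\Delta\nu\le\tilde q$.

At $b=a$ the barrier holds the whole excess of $B$ atoms, and their chemical potential there is
\begin{equation}
\Phi(a)=\mu_u(\tilde a,\Delta\nu/d).
\end{equation}
At this point the bracket in Eq.~\eqref{eq:slope} jumps from $\mu_2(a)-\Phi(a)$ to $\mu_1(a)-\Phi(a)$. By convexity,
\begin{equation}
\begin{aligned}
q>0&\iff \Phi(a)>\mu_1(a),\\
q=0&\iff \mu_2(a)\le\Phi(a)\le\mu_1(a),\\
q<0&\iff \Phi(a)<\mu_2(a).
\end{aligned}
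\label{eq:crit}
\end{equation}

As $a$ grows, $\tilde a$ falls. Thus $\Phi$ decreases strictly by (ii), while $\mu_1$ and $\mu_2$ increase by (iii). At the starting point $a=\tilde a=\nu_A$ we have $\Phi>\mu_u(\nu_A,0)=\mu_1$. Consequently $\Phi$ meets each $\mu_j$ at most once, and it meets $\mu_1$ first. It meets $\mu_j$ if and only if $\mu_j(a_{\max})\ge\Phi(a_{\max})$, that is,
\begin{equation}
\mu_j\Big(\frac{\nu_A}{1-d}\Big)-\frac{\pi^2}{2}\Big(\frac{\Delta\nu}{d}\Big)^2\ge0 .
\label{eq:exist}
\end{equation}
The left side increases strictly from $-\infty$ to $+\infty$ as $d$ goes from $0$ to $1$. So Eq.~\eqref{eq:exist} is equivalent to $d\ge d_j$, and $d_1<d_2$ because $\mu_1>\mu_2$.

It remains to relate $a$ to $V$. After the minimization over $b$, we have ${\cal E}=F(a)-(1-d)Va+V\nu_A$, where $F$ is strictly convex and independent of $V$. For $\tilde a>0$, whole pairs can be moved in either direction between the wells and the barrier. This changes the energy differentiably, even on the balanced line. The convex function $F$ is thus touched from above by a differentiable function at each such $a$, and it has the same derivative. The minimum condition becomes
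\begin{equation}
V=\frac{F'(a)}{1-d}=\mu_p\big|_{\rm wells}-\mu_p\big|_{\rm barrier}.
\label{eq:Va}
\end{equation}
The right side is continuous and strictly increasing in $a$. It vanishes at $a=\nu_A$ and, by (i), reaches a finite value $V_s$ at $a=a_{\max}$. For $V\ge V_s$ the barrier contains no $A$ atoms and the minimizer no longer changes. Evaluating Eq.~\eqref{eq:Va} at $a_j$ gives Eq.~\eqref{eq:Vj} and completes the derivation of Table~\ref{tab}.

Continuity of $q$ follows from the uniqueness of the minimizer. For $q>0$, Eqs.~\eqref{eq:sum} and \eqref{eq:slope} give
\begin{equation}
\mu_u\Big(a,\frac q\pi\Big)-\mu_u\Big(\tilde a,\frac{\pi\Delta\nu-(1-d)q}{\pi d}\Big)=0.
\label{eq:qV}
\end{equation}
By (ii), the left side increases strictly with both $a$ and $q$. Hence $q$ decreases strictly with $a$, as claimed.

In the bulk, the abrupt switch reported for ten atoms~\cite{DOS} is therefore replaced by a continuous transition. For $V<V_s$ the barrier region is itself in an FFLO phase. Its pair momentum rises while that of the wells falls, and on the BCS plateau it is pinned at $\tilde q=\pi\Delta\nu/d$.

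\subsection{Widening the barrier}

We now take $V=\infty$ and vary $d$. Then $a=a_{\max}$, and the barrier holds an ideal gas of $B$ atoms. For $d<d_1$, Eq.~\eqref{eq:qV} becomes
\begin{equation}
\mu_u\Big(\frac{\nu_A}{1-d},\frac q\pi\Big)=\frac12\Big(q+\frac{\pi\Delta\nu-q}{d}\Big)^2 .
\label{eq:qd}
\end{equation}
Since $q\le\pi\Delta\nu$, the left side minus the right side increases strictly with both $d$ and $q$. The left side stays bounded as $d\to0$, which forces $q\to\pi\Delta\nu$. So $q$ falls strictly from $\pi\Delta\nu$ to zero as $d$ grows to $d_1$. It stays at zero up to $d_2$ and is negative afterwards.

The reversed branch is unbounded. As $d\to1$ the coupling $c/a$ in the wells vanishes, so $e(a,\theta a)/a^3\to\pi^2(1+\theta^3)/6$ for each fixed $\theta>0$~\cite{GuanRMP}. If $b\ge\theta a$, convexity would give
\begin{equation}
\mu_B\ge\frac{e(a,\theta a)-e(a,0)}{\theta a}\simeq\frac{\pi^2\theta^2a^2}{6}\to\infty .
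\end{equation}
This is impossible, because $\mu_B=\pi^2\tilde b^2/2$ with $\tilde b\le\nu_B/d$. Therefore $b/a\to0$ and
\begin{equation}
q\simeq-\frac{\pi\nu_A}{1-d}\qquad(d\to1).
\end{equation}
By continuity, the width alone tunes $q$ through \emph{every} value below $\pi\Delta\nu$.

If the $B$ atoms stayed uniformly distributed, the wells would be balanced at the single width $d_0=\Delta\nu/\nu_B$. This counting gives the values $1/3$ and $5/9$ used for $4+6$ and $4+9$ atoms in Ref.~\cite{DOS}. At $d=d_0$, the left side of Eq.~\eqref{eq:exist} for $j=1$ is $\mu_1(\nu_B)-\pi^2\nu_B^2/2$, which is negative by (iv). Hence
\begin{equation}
\Delta\nu/\nu_B<d_1<d_2<1\qquad\text{for all }c>0.
\end{equation}
In a large system the counting value is never sufficient, because the $A$ atoms pull $B$ atoms into the wells.

The critical widths take simple forms in two limits. At weak coupling, $\mu_j=\pi^2n^2/2-cn+O(c^2)$, and the spin gap vanishes as $\exp(-\pi^2n/c)$ up to a power of $c$~\cite{KO,Fuchs}. Expanding Eq.~\eqref{eq:dj} around $d_0$ gives
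\begin{equation}
d_{1,2}=\frac{\Delta\nu}{\nu_B}+\frac{c\,\nu_A\Delta\nu}{\pi^2\nu_B^3}+O(c^2),
\end{equation}
and the plateau is exponentially narrow. At strong coupling, $\mu_1\simeq\pi^2n^3/(3c)$ for $n\ll c$ (Appendix~\ref{app:signs}). By (iii), $\mu_2$ has a single zero $n_*$. On dimensional grounds $n_*=\kappa c$, where $\kappa$ is a pure number. Equation~\eqref{eq:dj} then gives
\begin{equation}
1-d_1\simeq\nu_A\Big[\frac{2}{3c(\Delta\nu)^2}\Big]^{1/3},\quad 1-d_2\simeq\frac{\nu_A}{\kappa c}.
\end{equation}
The plateau closes in both limits, so it is widest at intermediate attraction.

\subsection{Changing the barrier shape}

One may ask whether a better designed potential could do the switching in less space. It cannot. Let ${\cal V}_A$ be any piecewise constant profile, of either sign, that vanishes outside a fraction $d$ of the box. We show that $q\le0$ in the potential-free part requires $d\ge d_1$.

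Suppose that the densities in that part satisfy $b\le a$. Convexity and (iii) give $\mu_B\le\mu_1(a)\le\mu_1(a_{\max})$. In every interval with $b_r>a_r$, property (ii) gives $\mu_B\ge\pi^2(b_r-a_r)^2/2$. These intervals occupy at most a fraction $d$ of the box, so
\begin{equation}
\Delta\nu=\sum_rw_r(b_r-a_r)\le\frac d\pi\sqrt{2\mu_1(a_{\max})}.
\end{equation}
This is Eq.~\eqref{eq:exist} for $j=1$. The high rectangular barrier is therefore optimal. Together with (iv), this excludes switching for all such profiles whenever
\begin{equation}
d\le\frac{\Delta\nu}{\nu_B}\quad\text{or}\quad c\ge\frac{16\,\nu_A^3\,d^2}{3(\Delta\nu)^2(1-d)^3}.
\end{equation}
A barrier whose width $D$ stays finite as $L\to\infty$, the junction geometry suggested in Ref.~\cite{DOS}, leaves the bulk value $q=\pi\Delta\nu$ unchanged (Appendix~\ref{app:limit}).

\section{Equal particle numbers}
\label{sec:equal}

For $N_A=N_B$, Ref.~\cite{DOS} found FFLO correlations caused by an odd $A$ atom. A single atom has no effect on $q$ in the bulk. Nevertheless, the barrier can still create FFLO pairing. With $\nu_A=\nu_B=\nu$, this happens for a sufficiently high barrier if and only if
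\begin{equation}
d>1-\frac{\nu}{n_*},
\label{eq:bal}
\end{equation}
where $n_*=\kappa c$ is the zero of $\mu_2$.

To see this, note that for $b=a$ both regions are now balanced. Increasing $b$ costs $\mu_1(a)-\mu_2(\tilde a)>0$ per atom, or is impossible if $\tilde a=0$. Decreasing $b$ costs $\mu_1(\tilde a)-\mu_2(a)$. By (iii), the latter cost falls strictly from $\Delta_s(\nu)>0$ at $a=\nu$ to $-\mu_2(a_{\max})$ at $a=a_{\max}$. It changes sign precisely when $a_{\max}>n_*$, which is Eq.~\eqref{eq:bal}. The sign change occurs at the unique $a_2$ with $\mu_2(a_2)=\mu_1(\tilde a_2)$. The derivations of $b>0$ and of Eq.~\eqref{eq:Va} still apply. Using $\mu_p(n,0)=\mu_1(n)+\mu_2(n)$, we obtain the critical height
\begin{equation}
V_2=\Delta_s(a_2)+\Delta_s(\tilde a_2).
\end{equation}

The gas thus remains fully paired until the barrier exceeds the sum of the two local spin gaps. For $V_2<V<V_s$, the wells and the barrier are oppositely polarized FFLO phases with $|q|/\tilde q=d/(1-d)$. If Eq.~\eqref{eq:bal} fails, even an infinite barrier leaves the gas unpolarized. Similar protection of a balanced gas by pairing is known for other spin-dependent potentials~\cite{Recati,DB}.

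\section{Conclusion}
\label{sec:conclusion}

We have obtained the bulk phase diagram of an attractive 1D Fermi gas with a barrier acting on the minority component. The switching seen in few-body calculations survives in the thermodynamic limit exactly when the barrier width reaches $d_1$, and no other piecewise constant profile lowers this threshold. The spin gap turns the BCS point into a plateau. Beyond $d_2$, the plateau is followed by a reversed FFLO phase with an unbounded range of pair momenta. Equations~\eqref{eq:dj}--\eqref{eq:Vj} locate the transitions at every coupling, and they can be tested by spin-resolved density measurements in box traps.

Given the Bethe-ansatz energy, our statements about the densities and the Fermi momentum mismatch involve no further approximation. Their reading in terms of pair momenta rests on the known correlations of the uniform gas, and we have not computed the noise correlation of the finite system. Other open questions concern the structure of the interfaces, finite temperature, and the order of the phases when the barrier acts on the majority.

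\appendix

\section{Properties of the equation of state}
\label{app:signs}

We use the standard dressed energies and dressed charges~\cite{FK,WP,LeeGuan}. To find their signs we rewrite the equations with positive kernels, an idea used for other integrable models in Refs.~\cite{YY,LW}.

\subsection{Signs of the solutions}

The Fourier transform of $K_j$ is $\exp(-jc|\omega|/2)$, so $K_2=K_1*K_1$. Eliminating $z_u$ from Eqs.~\eqref{eq:BA} gives $(1+T)z_p^<=f_p-K_1*f_u^<$ on $[-Q_p,Q_p]$. Here $T$ is the restriction to this interval of $K_1\Pi K_1$, where $\Pi$ projects on $|k|>Q_u$. On $L^2[-Q_p,Q_p]$ we have $0\le T\le K_2$. The restricted operator $K_2$ is compact and has norm below one. So $\|T\|<1$, and the solution is unique and smooth in $Q_p,Q_u\ge0$.

Define $S(k)=1/[2c\cosh(\pi k/c)]$ and $R=S*K_1$. Both are positive and have integral $1/2$. Fourier transformation shows that $S+S*K_2=K_1$ and that $1-R$ is the inverse of $1+K_2$. Applying $S$ and $1-R$ to Eq.~\eqref{eq:BAp}, we obtain
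\begin{align}
z_u&=f_u-S*f_p+S*z_p^>+R*z_u^<,\label{eq:Su}\\
z_p&=\tfrac12f_p+R*z_p^>-S*z_u^<,\label{eq:Sp}
\end{align}
where the second line assumes constant $f_p$.

First take $f=(2\phi,\phi)$, with either $\phi(k)=1$ or $\phi(k)=k$. We claim that
\begin{equation}
\phi\le z_p\le2\phi,\qquad 0<z_u\le\phi.
\label{eq:bounds}
\end{equation}
All functions here have the parity of $\phi$, and inequalities between odd functions refer to $k>0$. Convolution with $K_1$ or $S$, and hence with $R$, preserves such inequalities. For odd functions this holds because $K_1(k-k')>K_1(k+k')$ for $k,k'>0$, and likewise for $S$. Also $K_1*\phi=\phi$ and $S*\phi=\phi/2$, with the integrals folded onto $k'>0$.

Equations~\eqref{eq:BA} are equivalent to
\begin{equation}
z_u=\phi-K_1*z_p^<,\qquad z_p=\phi+K_1*z_u^> .
\label{eq:iter}
\end{equation}
If $0\le z_p^<\le2\phi$, the first relation gives $|z_u|\le\phi$, and the second returns $0\le z_p\le2\phi$. This iteration converges because $\|T\|<1$, so the solution obeys $0\le z_p\le2\phi$. Equation~\eqref{eq:Su} now reads $z_u=S*z_p^>+R*z_u^<$. Its Neumann series converges because $\|R\|\le1/2$, and it gives $z_u\ge0$. Then Eq.~\eqref{eq:iter} yields $z_p\ge\phi$ and $z_u\le\phi$, and finally $z_u\ge S*z_p^>>0$. This proves Eq.~\eqref{eq:bounds}. We denote the solution for $\phi=1$ by $X=2\pi\rho$.

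Next let $\xi^u$ be the solution for $f=(0,1)$. The right sides of Eqs.~\eqref{eq:Su} and \eqref{eq:Sp} define a contraction in the supremum norm, since $S$ and $R$ have weight less than $1/2$ on an interval of length $2Q_u$. This contraction preserves the set $-2\le z_p\le0$, $0\le z_u\le2$. Hence $\xi^u_p\le0$, and Eq.~\eqref{eq:BAu} gives $\xi_u^u\ge1$.

The solution for $f=(1,0)$ is $\xi^p=(X-\xi^u)/2$. Thus $\xi_p^p>0$, and Eq.~\eqref{eq:BAu} gives $\xi^p_u<0$ when $Q_p>0$. The matrix $Z_{\alpha\beta}=\xi^\alpha_\beta(Q_\beta)$ then has the signs
\begin{equation}
Z_{pp}>0,\quad Z_{uu}>0,\quad Z_{pu}<0,\quad Z_{up}\le0 .
\label{eq:Z}
\end{equation}
Moreover, for all $Q_p,Q_u\ge0$,
\begin{equation}
2\det Z=X_p(Q_p)Z_{uu}-X_u(Q_u)Z_{up}>0.
\end{equation}

\subsection{The polarized gas}

The dressed energy $\varepsilon$ is the solution for
\begin{equation}
f=(k^2-c^2/4-\mu_p,\;k^2/2-\mu_u),
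\end{equation}
with $\mu_p,\mu_u$ fixed by $\varepsilon_\beta(Q_\beta)=0$. Since $\det Z>0$, these conditions define smooth functions of $Q_p,Q_u\ge0$. They also remove the boundary terms when Eqs.~\eqref{eq:BA} are differentiated in $k$. So $\varepsilon'$ is the solution for $f=(2k,k)$ and obeys Eq.~\eqref{eq:bounds}.

The derivative $\partial\rho/\partial Q_\beta$ solves Eqs.~\eqref{eq:BA} with a source given by the boundary terms at $\pm Q_\beta$. The kernel is symmetric, so for any fixed even source $f$ with solution $z$,
\begin{equation}
\frac{\partial}{\partial Q_\beta}\sum_\alpha\int f_\alpha\rho_\alpha^<\,\dd k=2\rho_\beta(Q_\beta)z_\beta(Q_\beta).
\end{equation}
Choosing $z=\varepsilon$ gives $\dd e=\mu_p\dd n_p+\mu_u\dd n_u$, so $\mu_p,\mu_u$ are the chemical potentials of Sec.~\ref{sec:uniform}. Choosing $z=\xi^\alpha$, and separately differentiating $\varepsilon_\beta(Q_\beta)=0$, gives
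\begin{align}
\dd n_\alpha&=2\sum_\beta Z_{\alpha\beta}\,\rho_\beta(Q_\beta)\,\dd Q_\beta,\label{eq:dn}\\
\varepsilon_\beta'(Q_\beta)\,\dd Q_\beta&=\sum_\alpha Z_{\alpha\beta}\,\dd\mu_\alpha.\label{eq:dmu}
\end{align}

The map $(Q_p,Q_u)\mapsto(n_p,n_u)$ therefore has a positive Jacobian. It maps the open quadrant into itself and each axis monotonically onto itself. It is proper, because Eqs.~\eqref{eq:bounds} and \eqref{eq:BAu} imply $Q_p\le\pi n_p$ and $Q_u\le\pi(n_p+n_u)$. By Hadamard's global inversion theorem it is a bijection of the open quadrant, and hence a homeomorphism of the closed one. This proves the continuity statement in (i).

For $n_p,n_u>0$, Eqs.~\eqref{eq:dn} and \eqref{eq:dmu} give
\begin{equation}
\frac{\partial n_\alpha}{\partial\mu_\gamma}=\sum_\beta\frac{2\rho_\beta(Q_\beta)}{\varepsilon'_\beta(Q_\beta)}Z_{\alpha\beta}Z_{\gamma\beta}.
\end{equation}
This $2\times2$ matrix is positive definite, and by Eq.~\eqref{eq:Z} its off-diagonal element is negative. Its inverse $\partial\mu_\alpha/\partial n_\gamma$ is thus positive definite with all elements positive. This proves (ii) in the open quadrant. On the axis $n_p=0$ we have $\mu_u=\pi^2n_u^2/2$. On the axis $n_u=0$, we show below that $\mu_p$ and $\mu_u$ increase strictly.

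Placing two boxes side by side gives a trial state for their union, so $e(n_A,n_B)$ is convex. Every segment contains a piece that lies either in a partially polarized region or along one of the lines $n_A=0$, $n_B=0$, $n_A=n_B$. The energy is strictly convex on each such piece, which completes (i).

\subsection{The balanced gas}

Set $Q_u=0$, $Q_p=Q>0$ and $n_p=n$. Then $\xi^u=(0,1)$, and Eqs.~\eqref{eq:dn} and \eqref{eq:dmu} reduce to
\begin{equation}
\frac{\dd\mu_p}{\dd n}=\frac{4\pi\varepsilon_p'(Q)}{X_p(Q)^3},\qquad
\frac{\dd\mu_1}{\dd\mu_p}=\frac{1-X_u(0)}2 .
\label{eq:line}
\end{equation}
The second derivative lies strictly between $0$ and $1/2$, by Eqs.~\eqref{eq:bounds} and \eqref{eq:BAu}.

The function $X_p'$ solves Eq.~\eqref{eq:BAp} with the source $X_p(Q)[K_2(k-Q)-K_2(k+Q)]$, while $\varepsilon_p'$ solves it with the source $2k$. By symmetry of the kernel,
\begin{equation}
\int_{-Q}^Q2kX_p'\,\dd k=2X_p(Q)\,[2Q-\varepsilon_p'(Q)].
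\end{equation}
Integrating by parts gives $X_p(Q)\varepsilon_p'(Q)=2\pi n$, so $\dd\mu_p/\dd n=8\pi^2n/X_p(Q)^4$.

To bound $X_p(Q)$, we differentiate Eq.~\eqref{eq:Sp}:
\begin{equation}
X_p'(k)=\int_Q^\infty\![R'(k-k')+R'(k+k')]X_p(k')\,\dd k'.
\end{equation}
Multiply by $X_p(k)$, integrate over $Q<k<M$, and let $M\to\infty$, where $X_p\to2$. The left side tends to $2-X_p(Q)^2/2$. In the term with $R'(k-k')$, the region $k'<M$ cancels by antisymmetry, and the region $k'>M$ tends to $4\int_0^\infty R\,\dd k=1$. The other term is negative, because $R'=S*K_1'<0$ for positive arguments. Hence $2<X_p(Q)^2\le4$, and
\begin{equation}
\pi^2n/2\le\dd\mu_p/\dd n<2\pi^2n .
\end{equation}
At $Q=0$ one has $\mu_1=0$ and $\mu_p=-c^2/4$. With Eq.~\eqref{eq:line}, it follows that $\mu_1$ and $\mu_2=\mu_p-\mu_1$ increase strictly, that $\mu_2\to\infty$, and that $\mu_1<\pi^2n^2/2$.

Since $S*(k^2-c^2/4)=k^2/2$, Eq.~\eqref{eq:Su} with $\varepsilon_u(0)=0$ gives
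\begin{equation}
\mu_1-\mu_2=2\int_{|k|>Q}S(k)\varepsilon_p(k)\,\dd k .
\end{equation}
This is positive, because $\varepsilon_p(Q)=0$ and $\varepsilon_p'>0$ for $k>0$. Property (iii) follows.

Finally, Eq.~\eqref{eq:BAu} gives $\mu_1=-\int_{-Q}^QK_1\varepsilon_p\,\dd k$. From Eq.~\eqref{eq:bounds} we have $0\le-\varepsilon_p\le Q^2-k^2$ on this interval, and $K_1<2/(\pi c)$ for $k\ne0$. Thus
\begin{equation}
\mu_1<\frac{8Q^3}{3\pi c}\le\frac{8\pi^2n^3}{3c},
\end{equation}
which completes (iv). For $n\ll c$ the kernels are small, so $-\varepsilon_p\simeq Q^2-k^2$ and $Q\simeq\pi n/2$. This gives $\mu_1\simeq\pi^2n^3/(3c)$.

\section{The thermodynamic limit}
\label{app:limit}

Here we prove the variational principle \eqref{eq:LDA}. We combine sliding localization~\cite{CLY}, in its Fock-space form~\cite{Lewin}, with the convexity argument of Ref.~\cite{Griffiths}.

Define the pressure
\begin{equation}
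P(\mu)=\max_{a,b\ge0}\,[\mu_Aa+\mu_Bb-e(a,b)]\ge0.
\end{equation}
It is finite, because the bounds $0\le\rho_p\le1/\pi$ and $0\le\rho_u\le1/2\pi$ make the energy \eqref{eq:e} grow at least cubically with the densities. By (i) the maximizer is unique, so $P$ is differentiable and its gradient is the maximizer.

Placing many copies of a flat box of length $\ell$ side by side shows that its energy with $M_A,M_B$ atoms is at least $\ell\,e(M_A/\ell,M_B/\ell)$. Every state of such a box, pure or mixed and with any particle content, therefore satisfies
\begin{equation}
\langle\hat{\cal H}_{\rm flat}-\mu_A\hat N_A-\mu_B\hat N_B\rangle\ge-\ell P(\mu).
\label{eq:window}
\end{equation}

The minimum of Eq.~\eqref{eq:LDA} is a finite convex function of $(\nu_A,\nu_B)$. A supporting plane supplies the multipliers $\mu_A,\mu_B$. The minimizer is $(a_r,b_r)=\nabla P(\mu^r)$, where $\mu^r=(\mu_A-V_r,\mu_B)$. Let $\hat N_{\sigma s}$ count the $\sigma$ atoms in one chosen interval $s$, and put
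\begin{equation}
\hat\Omega_t=\hat{\cal H}-\mu_A\hat N_A-\mu_B\hat N_B-t\hat N_{\sigma s}.
\end{equation}
The last term shifts the $\sigma$ component of $\mu^s$ by $t$. We write $\mu^r_t$ for the resulting local chemical potentials. Averages below refer to a ground state of $\hat{\cal H}$ with the given $N_A,N_B$.

For an upper bound, we separate the intervals by hard walls and fill them with the densities $(a_r,b_r)$, rounding the particle numbers so that their totals are correct. This trial state gives
\begin{equation}
\langle\hat\Omega_0\rangle\le-2L\sum_rw_rP(\mu^r)+o(L).
\label{eq:upper}
\end{equation}
It also controls $W=\int\langle\hat n_A\hat n_B\rangle\,\dd x$. Indeed, $cW=\langle\hat{\cal H}(c)\rangle-\langle\hat{\cal H}(2c)\rangle$, and Eq.~\eqref{eq:window} at coupling $2c$ bounds the last average below by $-O(L)$. Hence $W=O(L)$.

For a lower bound, let $\chi$ be supported on $[0,\ell]$ and equal to one there, apart from linear ramps of unit length at the two ends. Then
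\begin{equation}
\int\!\chi^2=\ell-\tfrac43,\quad\int\!\chi^4=\ell-\tfrac85,\quad\int\!\chi'^2=2.
\end{equation}
For each $y$, pass the atoms through a beam splitter with transmission amplitude $\chi(x-y)$ and trace out the reflected part. The resulting mixed state lives in the hard-wall window $[y,y+\ell]$. Its reduced density matrices are those of the ground state multiplied by $\chi(x-y)$ in every argument. Let $\Omega(y)$ be the mean value of $\hat\Omega_t$ in this state. On integration over $y$ the cross term $\chi\chi'$ in the kinetic energy vanishes, and we find
\begin{equation}
\int\!\Omega(y)\,\dd y=\big(\ell-\tfrac43\big)\langle\hat\Omega_t\rangle+N_A+N_B+\tfrac4{15}cW.
\end{equation}

By Eq.~\eqref{eq:window}, a window inside interval $r$ has $\Omega(y)\ge-\ell P(\mu_t^r)$. Windows that meet a step or a wall correspond to a set of $y$ of length $O(\ell)$. For them, Eq.~\eqref{eq:window} with the largest local chemical potentials gives $\Omega(y)\ge-O(\ell)$. Choosing $\ell=\sqrt L$, we obtain
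\begin{equation}
\langle\hat\Omega_t\rangle\ge-2L\sum_rw_rP(\mu_t^r)-O(\sqrt L).
\label{eq:lower}
\end{equation}

Subtracting Eq.~\eqref{eq:lower} from Eq.~\eqref{eq:upper} yields
\begin{equation}
t\,\frac{\langle\hat N_{\sigma s}\rangle}{2Lw_s}\le P(\mu_t^s)-P(\mu^s)+o(1).
\end{equation}
We let $L\to\infty$ and then $t\to0$ from both sides. The mean density converges to $\partial P(\mu^s)/\partial\mu_\sigma$, as claimed. The intervals can be subdivided at will, so the density is uniform on macroscopic scales within each of them.

Two limiting cases follow in the same way. For $V=\infty$, the lower bound at $V=V_s$ remains valid, and the trial state can be chosen with no $A$ atoms under the barrier. For a repulsive barrier of width $D=o(L)$, we drop the barrier in the lower bound and leave it empty in the trial state. The bulk densities are then $(\nu_A,\nu_B)$.

\end{document}
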